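# One Tile Type Suffices to Separate Tile-Assembly Models With and Without Restricted Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of tile self-assembly are commonly compared by intrinsic simulation, in which blocks of tiles in one system imitate single tiles in another. Hader and Patitz (ICALP 2023) proved that the abstract Tile-Assembly Model (aTAM) and its diffusion restricted variant, the Planar aTAM, are incomparable: each contains a system that no system of the other can simulate. They also proved that the 3D aTAM cannot simulate its own diffusion restricted variant. Their proofs use three specially designed systems and three pumping arguments. We derive all three separations from one short lemma, taking as the counterexample in every case a single tile type that sticks to itself on all sides. No counters, window movies or pumping are needed. The same proof shows that the 3D aTAM cannot simulate the Planar aTAM.

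## 1 Introduction

In a self-assembling system, a structure forms because its parts stick to one another according to local rules. Winfree's abstract Tile-Assembly Model [5] describes this process with square tiles that attach one at a time to a seed. Many variants of the model can perform arbitrary computations, so computational power says little about how they differ. *Intrinsic simulation* is a finer test, which asks one system to reproduce the growth of another at a larger scale. Doty et al. [1] found a single tile set that simulates every aTAM system in this sense, and Woods [6] surveys the resulting hierarchy of models.

The aTAM lets a tile attach even inside a sealed cavity. Hader, Koch, Patitz and Sharp [2] introduced models that forbid this: the Planar aTAM (PaTAM) in two dimensions and the Spatial aTAM (SaTAM) in three. Hader and Patitz [3] then compared these with the unrestricted models. Their central finding is that neither the aTAM nor the PaTAM can simulate the other, even when the tile set, seed, binding threshold and scale may all be chosen for the system at hand.

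### 1.1 Our results

We give a simpler proof of this incomparability theorem, and of the accompanying 3D separation, at full strength and under the definitions of [3]. The universal tile set for directed PaTAM systems in [3] is a separate result, which we do not revisit.

| Model | cannot simulate | Counterexample in [3] | Counterexample here |
|---|---|---|---|
| PaTAM | directed aTAM | infinitely many binary counters with crashing arms (§3.3) | one tile type (Theorem 1) |
| aTAM | PaTAM | a frame of arbitrary size with many inner arms (§3.4) | one tile type (Theorem 2) |
| 3DaTAM | SaTAM | two chambers with pillars, joined by a tunnel (§3.5) | one tile type (Theorem 3) |
| 3DaTAM | PaTAM | listed as open | one tile type (Theorem 2) |

The idea is to make the simulator build trees with several infinite arms. Only finitely many tiles fit near the root, so after some finite assembly the arms grow independently. There are uncountably many trees and only countably many finite assemblies. Arms from different trees can therefore be grown from one common assembly and aimed at each other.

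Several ingredients come from earlier work. Recombining pieces of different assembly sequences is the idea behind the Window Movie Lemma of Meunier et al. [4]. From [3] we take the use of a finite bottleneck to decouple distant growth, and the use of the limits on fuzz to keep an enclosure from being noticed. The two final contradictions are also theirs: an arm crashes and seals off an unresolved macrotile, or a macrotile resolves after it has been enclosed. Our contribution is to reach these contradictions with one system and one lemma, using Cantor's diagonal argument in place of pumping. We rely on no theorem from these papers.

Section 2 gives the definitions and states the lemma. Section 3 states the theorems and explains why they hold. Section 4 contains the complete proofs.

## 2 Preliminary definitions

Distances in $\mathbb Z^d$ are $\ell_1$ distances, and points at distance 1 are adjacent. We write $X^+$ for the set of points within distance 1 of $X$. The letters E, W, N, S, U, D denote unit steps in the directions $+x,-x,+y,-y,+z,-z$. An omitted third coordinate is 0.

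### 2.1 The abstract Tile-Assembly Model

A *tile type* is a unit square (in the aTAM) or cube (in the 3DaTAM) with a *glue* on each side. A glue has a label and a non-negative integer strength. An *assembly* is a placement of tiles on a non-empty connected subset of the lattice. A *system* consists of finitely many tile types, a *binding threshold* $\tau\ge1$, and a finite stable *seed* assembly. A tile may attach at an empty point if the glues on which it matches its neighbors have total strength at least $\tau$.

An assembly is *producible* if it results from a finite or infinite sequence of attachments starting at the seed. As in [3], infinite assemblies are included, and our proof makes use of them. An assembly is *terminal* if no tile can attach to it.

### 2.2 Model variations

A system is *directed* if it has exactly one producible terminal assembly. An empty point is *constrained* if its connected component of empty points is finite. The *diffusion restricted* models, the PaTAM in 2D and the SaTAM in 3D, forbid attachment at constrained points.

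### 2.3 Intrinsic simulation

Suppose that $\mathcal S$ simulates $\mathcal T$ at scale $m$. We call lattice points of $\mathcal T$ *locations* and lattice points of $\mathcal S$ *cells*. Each location $v$ corresponds to a block of cells of side $m$. We say that these cells, and any tiles in them, lie *over* $v$. The contents of the block form a *macrotile*. If $\mathcal T$ is 2D and $\mathcal S$ is 3D, we place $\mathcal T$ in the plane $z=0$ and form $X^+$ in $\mathbb Z^3$.

A partial function $R$ maps macrotiles to tile types of $\mathcal T$. Once it is defined on a macrotile, adding tiles does not change its value, and we call the location *resolved*. Applying $R$ to every block of an assembly $\alpha$ gives the assembly $R^*(\alpha)$ that $\alpha$ *represents*. The definition of simulation [3, §2.3] includes the following conditions.

- **(S1)** The producible assemblies of $\mathcal S$ represent exactly the producible assemblies of $\mathcal T$.
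- **(S2)** The same holds for producible terminal assemblies.
- **(S3)** In a producible assembly of $\mathcal S$, each tile lies over a resolved location or a neighbor of one. (Tiles over unresolved locations are called *fuzz*.)
- **(S4)** If a producible $\alpha$ can grow into $\beta$ in $\mathcal S$, then $R^*(\alpha)$ can grow into $R^*(\beta)$ in $\mathcal T$.

We will not need the remaining condition, that $\mathcal S$ *models* $\mathcal T$. An empty macrotile is never resolved, since otherwise every macrotile would be, contrary to (S1).

### 2.4 The one-tile system and its trees

For $d\in\{2,3\}$, let $\mathcal O_d$ be the system with threshold 1 and one tile type, which has the same strength-1 glue on all $2d$ sides. Its seed is one tile at the origin. We consider $\mathcal O_d$ both with and without the diffusion restriction, and we identify its assemblies with their sets of locations.

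Let $I=\{1-d,\dots,d\}$, a set of size $2d$. For $i\in I$, a *stage of type $i$* has one *lane* for each $j\in I$, which is a lattice path from $(-9,j)$ to $(9,j)$. Lane $i$ visits the center $c=(0,0)$ while the other lanes keep out of its way (Figure 1).

- Lane $i$ runs east to $(0,i)$ and follows the word $w_i$ below to $c$. It leaves $c$ by EE (by SEE if $i=2$), moves along the line $x=2$ to $(2,i)$, and continues east.
- Lane $j\ne i$ runs along the line $y=j$, except that it detours along the boundary of the square $[-r,r]^2$, where $r=3+|j-i|$. The detour passes to the north if $j>i$ and to the south if $j<i$.

| $i$ | $0$ | $1$ | $-1$ | $2$ | $-2$ (3D) | $3$ (3D) |
|---|---|---|---|---|---|---|
| $w_i$ | empty | S | N | ESSW | DNNU | USSSD |
| enters $c$ from | west | north | south | east | below | above |

```
 2 ----------------+   +------------         2 ------------+
                   |   |                                   |
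 1 ---------+      |   |  +---------         1 --------+   |
            |      |   |  |                            |   |
 0 ------+  |  c---+   |  |  +------         0 --------c---+
         |  |  |       |  |  |                         |
-1 ---+  |  |  +-------+  |  |  +---        -1 --------+
      |  |  +-------------+  |  |
      |  +-------------------+  |
      +-------------------------+
```
*Figure 1. For $d=2$, a stage of type 2 (left, not to scale) and the four approaches (right).*

The lanes of a stage are disjoint, because lane $i$ leaves its line only within $[-3,3]^d$ and the other detours are nested outside that box. Call lane $i$ of the stage of type $i$, cut off at $c$, the $i$th *approach*. By the table, the $2d$ approaches meet only at $c$ and enter it from all $2d$ directions.

For an infinite sequence $s=s_1s_2\cdots$ over $I$, lay stages of types $s_1,s_2,\dots$ end to end, going east from the line $x=0$. For each $j$, the lanes numbered $j$ join into an infinite path, *arm $j$*. Connect the starting points of the arms by a straight segment, the *spine*, which contains the origin. Finally, enlarge the picture by a factor of 4, so that each edge becomes a path of four edges. Let $X_s$ be the resulting set of locations.

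Paths that were disjoint before the enlargement are at distance at least 4 after it, and $X_s$ induces a tree in the lattice. Moreover, $X_s$ is producible in $\mathcal O_d$, with or without the diffusion restriction. To see this, fill its locations in order of tree distance from the origin. The next location is never constrained, since an infinite empty branch of the tree starts there.

### 2.5 The Steering Lemma

The lemma says that a simulator has one finite assembly from which any of the approaches can be grown on its own.

Given a word $u\in I^{n-1}$, let $P_i$ be the path that arm $i$ follows through $n$ stages of types $u_1,\dots,u_{n-1},i$. Write $P_i^{<v}$ for the part of $P_i$ strictly before the location $v$.

**Steering Lemma.** *Suppose that $\mathcal S$ simulates $\mathcal O_d$, where either system may be diffusion restricted. Then there are a number $n$, a word $u\in I^{n-1}$, and a finite producible assembly $\gamma$ of $\mathcal S$ lying over locations strictly west of stage $n$, with the following property. For every $i\in I$ and every location $v$ of $P_i$ in stage $n$, there is a finite sequence of attachments $G(i,v)$ such that:*

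1. *it is valid starting from $\gamma$;*
2. *all its tiles lie over $(P_i^{<v})^+$;*
3. *$v$ becomes resolved at its last attachment, and the predecessor of $v$ on $P_i$ is resolved before that attachment.*

## 3 Results

We state the three separations with a short explanation of each. The proofs are in Section 4.

### 3.1 The PaTAM cannot simulate the aTAM

**Theorem 1.** *The aTAM system $\mathcal O_2$ is directed, and no PaTAM system simulates it.*

In stage $n$, the path $P_0$ is straight, while $P_2$ starts north of it and dips south of it. If we grow along both, the simulator's tiles must collide. The collision encloses an empty macrotile, whereas $\mathcal O_2$ can stop only when it has filled the plane.

### 3.2 The aTAM cannot simulate the PaTAM

**Theorem 2.** *No aTAM system, and no 3DaTAM system, simulates the PaTAM system $\mathcal O_2$.*

We grow three approaches until they resolve three neighbors of $c$. We then grow the fourth until it resolves the remaining neighbor, and finally $c$ itself. By the limits on fuzz, the four growths use disjoint sets of macrotiles, so none can obstruct another. Hence $c$ resolves after it has been surrounded.

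### 3.3 The 3DaTAM cannot simulate the SaTAM

**Theorem 3.** *No 3DaTAM system simulates the SaTAM system $\mathcal O_3$.*

The argument is that of Theorem 2, with six approaches in place of four.

## 4 Technical appendix: proofs

### 4.1 Proof of the Steering Lemma

**The arms become independent.** By (S1), we may fix for each $s$ an assembly sequence of $\mathcal S$ whose result represents $X_s$. Call it the *run* for $s$. Only finitely many cells lie over $(\text{spine})^+$. The run therefore reaches a finite assembly $\gamma_s$ after which it places no more tiles there.

By (S3), every later tile lies over $(\text{arm }j)^+$ for some $j$, and we say that it *belongs* to arm $j$. Distinct arms are at distance at least 4. So $j$ is unique, and tiles belonging to different arms are never adjacent.

It follows that the attachments belonging to any one arm, in their original order, form a valid sequence starting from $\gamma_s$. Each tile finds the same neighbors as in the run, and omitting other tiles cannot make its cell constrained.

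**Many runs share one assembly.** There are countably many finite assemblies over the tile set of $\mathcal S$. Assign to each such $\gamma$ a different number $n(\gamma)$, so large that $\gamma$ lies over locations strictly west of stage $n(\gamma)$. We claim:

> There are a finite assembly $\gamma$ and a word $u$ of length $n(\gamma)-1$ such that, for every $i\in I$, some sequence $s$ beginning with $ui$ has $\gamma_s=\gamma$.

Suppose not, and define a sequence $t$ one letter at a time. If $n=n(\gamma)$ for some $\gamma$, choose $t_n$ so that no $s$ beginning with $t_1\cdots t_n$ has $\gamma_s=\gamma$. Otherwise put $t_n=0$. Then $\gamma_t$ differs from every finite assembly, which is absurd. This proves the claim. Fix such $\gamma$ and $u$, and let $n=n(\gamma)$.

**Growing one arm.** Given $i$ and $v$, choose $s$ beginning with $ui$ such that $\gamma_s=\gamma$. Starting from $\gamma$, perform the attachments of the run for $s$ that belong to arm $i$. The macrotile over $v$ is initially empty, and these attachments include every tile that the run places in it. So $v$ resolves after finitely many steps. Stop at that step and call the sequence $G(i,v)$. Property 1 holds by the independence of the arms.

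At every step, the resolved locations form a subset of the tree $X_s$, and by (S1) this subset is connected and contains the origin. Hence, just before $v$ resolves, its predecessor is resolved and no location beyond $v$ on arm $i$ is. This gives property 3.

By (S3), each tile of $G(i,v)$ other than the last lies over a location within distance 1 of one resolved at that moment. That resolved location is neither on the spine nor on another arm, so it is in $P_i^{<v}$. The last tile lies over $v$, which is also in $(P_i^{<v})^+$. This gives property 2. ∎

In the remaining proofs we take $n$, $u$ and $\gamma$ from the lemma, and translate coordinates so that the center $c$ of stage $n$ is $0$. That stage then spans $-36\le x\le36$, and $\gamma$ lies over $x<-36$.

### 4.2 The PaTAM cannot simulate the aTAM

*Proof of Theorem 1.* In the aTAM, the only terminal assembly of $\mathcal O_2$ is all of $\mathbb Z^2$, so the system is directed. Suppose that a PaTAM system $\mathcal S$ simulates it. Let
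$$A=G\bigl(0,(20,0)\bigr),\qquad B=G\bigl(2,(0,-4)\bigr).$$
We also write $A$, $B$ and $\gamma$ for the corresponding sets of cells. Both $\gamma\cup A$ and $\gamma\cup B$ are connected, by property 1.

Within stage $n$, the path $P_0$ runs along $y=0$. The path $P_2$ runs along $y=8$ to $(4,8)$, and then through $(4,0)$ and $(0,0)$ to $(0,-4)$. Fix a cell $p$ over $(-20,4)$, and let $L$ be the column of cells through $p$. The assembly $\gamma$ lies west of $L$, and property 2 gives the following facts.

- No cell of $\gamma\cup A\cup B$ lies over $(-20,4)$.
- On and east of $L$, the set $A$ lies over the band $|y|\le1$.
- The set $B$ lies over $x\le5$, and meets $L$ only over $7\le y\le9$.
- Any cell common to $A$ and $B$ is east of $L$.

**The two growths share a cell.** Consider the vertical strip between $L$ and the column of the last cell of $A$. By connectedness, $A$ contains a lattice path that crosses this strip from side to side over the band. Likewise, $B$ contains a lattice path in the strip that starts on $L$, north of the band, and ends over $(0,-4)$, south of it. These two paths must meet. Let $q$ be the first cell in the sequence $B$ that is also in $A$, and let $B'$ be the part of $B$ before $q$.

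**Combining the growths.** Starting from $\gamma$, perform $A$. Then go through $B'$ in order, skipping an attachment if its cell is currently constrained and performing it otherwise.

Each attachment performed is valid. Its cell is empty by the choice of $q$. None of its earlier neighbors in $B'$ was skipped, because a skipped cell stays constrained, and an empty cell next to a constrained cell is itself constrained. So all the glues it needs are present.

We obtain a finite producible assembly $\alpha$ in which every cell of $\gamma\cup A\cup B'$ is occupied or constrained.

**An empty macrotile is enclosed.** Walk from a seed cell to $q$ within $\gamma\cup A$, and return within $\gamma\cup B'\cup\{q\}$. The seed is west of $L$ and $q$ is east of it. The outward walk meets $L$ only south of $p$, and the return walk meets $L$ only north of $p$. The closed walk therefore winds once around $p$, so every lattice path from $p$ to infinity meets it.

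If $p$ were unconstrained in $\alpha$, some such path would consist entirely of empty, unconstrained cells. The closed walk contains no such cell. Hence $p$ is constrained, and so is the whole empty macrotile over $(-20,4)$.

Finally, extend $\alpha$ by always attaching a tile at the first available cell in a fixed enumeration of $\mathbb Z^2$. The result is terminal, because a cell available in the limit would have been available from some step on, and so would have been filled. This terminal assembly leaves $(-20,4)$ unresolved, contradicting (S2). ∎

### 4.3 The unrestricted models cannot simulate the restricted ones

*Proof of Theorems 2 and 3.* Suppose that a system $\mathcal S$ without the diffusion restriction simulates the diffusion restricted system $\mathcal O_d$.

Let $e_i$ be the predecessor of $c=0$ on $P_i$. The points $e_i$, for $i\in I$, are the $2d$ neighbors of $c$ in $\mathbb Z^d$. Put
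$$v_0=c,\qquad v_i=e_i\quad(i\ne0),\qquad Q_i=P_i^{<v_i}.$$

**The sets $Q_i^+$ are pairwise disjoint.** Take $a\in Q_i$ and $b\in Q_j$ with $i\ne j$. Before the enlargement, the parts of $P_i$ and $P_j$ up to $c$ meet only at $c$. So $a$ and $b$ are at distance at least 4, unless both lie on the enlarged edges entering $c$. In that case $a=ke_i$ and $b=le_j$ with $k,l\ge1$, and their distance is $k+l$. At least one of $i,j$ is nonzero, so at least one of $k,l$ is 2 or more. The distance is thus always at least 3, as required.

**A surrounded location resolves.** Starting from $\gamma$, perform the sequences $G(i,v_i)$ one after another, with $G(0,c)$ last. Each is valid from $\gamma$ on its own, and by property 2 they use disjoint sets of macrotiles. Without the diffusion restriction, additional tiles can prevent an attachment only by occupying its cell. The combined sequence is therefore valid.

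Let $\alpha$ and $\beta$ be the assemblies just before and just after its last attachment. The macrotile over $c$ receives tiles only from $G(0,c)$. By property 3, $R^*(\alpha)$ contains all $2d$ neighbors of $c$ but not $c$, while $R^*(\beta)$ contains $c$. Since $c$ is constrained in $R^*(\alpha)$, that assembly cannot grow into $R^*(\beta)$. This contradicts (S4). ∎
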